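\documentclass{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\wt}{\widetilde}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wh}{\operatorname{wh}}

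\begin{document}

\title{Whittaker dimensions for Kazhdan--Patterson covers in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Whittaker dimension of every genuine essentially square integrable representation of an $n$-fold Kazhdan--Patterson cover of $\GL_r$ over a $p$-adic field, with no condition on $n$ or $p$. The answer was known for $p\nmid n$. We deduce it from a recursive formula for the character, on the diagonal torus, of the Zelevinsky segment representations attached to an arbitrary cuspidal representation. The formula also shows that a conjecture of Zou on Harish-Chandra germ functions is true when $p\nmid n$ and false when $p\mid n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field containing the group $\mu_n$ of all $n$-th roots of unity, and let $\wt{G_r}$ be an $n$-fold Kazhdan--Patterson cover \cite{KP1} of $G_r=\GL_r(F)$. A genuine irreducible representation $\wt\pi$ of $\wt{G_r}$ may have many Whittaker functionals. The dimension $d_{\wt\pi}$ of the space they form governs the Euler factorization of global integrals (\emph{cf.} \cite{Su,Ka}), and in that application the places dividing $n$ cannot be avoided.

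The Zelevinsky classification \cite{KLZ} reduces the calculation of $d_{\wt\pi}$ to essentially square integrable $\wt\pi$. Using the metaplectic correspondence of Flicker and Kazhdan \cite{FK}, Zou \cite{Z1} expressed $d_{\wt\pi}$ through the germ functions of the segment representations $Z(\rho,m)$ of $G_r$, evaluated at diagonal elements of order dividing $n$. He conjectured these values (\cite[Conjecture 4.6]{Z1}). From the conjecture he derived, for $p\nmid n$, a binomial formula for $d_{\wt\pi}$ (\cite[Theorem 4.7]{Z1}). He later proved that formula unconditionally with Hecke algebras \cite{Z2}, again for $p\nmid n$.

In this article we remove the condition $p\nmid n$. Our results are as follows.
\begin{itemize}
\item (\emph{cf.} Theorem \ref{thmchar}) For any cuspidal representation $\rho$, tame or wild, we calculate the character of $Z(\rho,m)$ on the compact part of the diagonal torus. The formula is a finite recursion along the defining sequence of a simple character in $\rho$. It also gives every coefficient of the local character expansion.
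\item (\emph{cf.} Corollary \ref{corconj}) Zou's conjecture is true if $p\nmid n$, and false for every $n$ divisible by $p$.
\item (\emph{cf.} Theorem \ref{thmwhit}) For all $n$ and $p$, we calculate the Whittaker dimensions of the essentially square integrable representations $L(\wt\rho,k)$ and of the segment representations $Z(\wt\rho,k)$ of $\wt{G_r}$. When $p\mid n$ they depend on the ramification of the cuspidal support, and the binomial formula fails.
\item (\emph{cf.} Theorem \ref{thmwhit}.(3)) Two consequences of the binomial formula survive for all $p$. The representation $Z(\wt\rho,k)$ is generic exactly when $k\le n/s$, where $s$ is the usual invariant of $\wt\rho$, and $Z(\wt\rho,n/s)$ has a unique Whittaker model. This is the input needed in \cite[\S5]{Z1} for the analogue of \cite[Conjecture 14]{Ka}.
\end{itemize}

Here is the idea. We integrate a character against truncated simple characters, for all lattice functions at once. In Section 3 we show that these integrals at one level $u$ determine the character on all diagonal elements of depth greater than $u$. Two virtual characters can therefore be compared by counting at a single level. In Section 4 we do this counting, and in Section 5 we sum over roots of unity.

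We close by comparing with earlier work. Besides \cite{Z2}, the results of \cite{GWZ} on generic representations and wavefront sets also assume $p\nmid n$. Both papers treat Savin's cover as well, which we do not. When $\rho$ is a character, the dimensions can be read off from the character identity of \cite{KP2,FK}, and uniqueness at wild places goes back to \cite{KP1}. Zou verified his conjecture in that case, and for $m=1$ and $p\nmid n$.

Under tameness hypotheses, local character expansions are related to Shalika germs by Murnaghan \cite{Mu}, and there are asymptotic expansions due to Kim--Murnaghan \cite{KM} and Spice \cite{Sp}. Shalika germs of tamely ramified elements of $\GL_r$ are computed by the recursion of Waldspurger \cite{Wa}, made explicit by Kivinen and Tsai \cite{KT}. Those works suggested the shape of Theorem \ref{thmchar}.(2), although we do not use their results. The proof of Lemma \ref{lemsystem}.(2) adapts DeBacker's ``descent and recovery'' \cite{De}, and Lemma \ref{lemspan} is a standard Hall algebra argument.

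\section{Preliminaries}

\subsection{Notation}

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\fo$, uniformizer $\varpi$ and residue cardinality $q$. Let $v$ be the valuation on $\overline F$ with $v(\varpi)=1$, and $|\cdot|=q^{-v}$. For $u\ge0$ put
$$U^{u}=\{a\in\fo^\times\mid v(a-1)\ge u\},\qquad U^{u+}=\{a\in\fo^\times\mid v(a-1)>u\}.$$
We write $T$ for the diagonal torus, $\theta_\pi$ for the character of a (virtual) representation $\pi$, and $\omega_\pi$ for a central character.

For a cuspidal representation $\rho$ of $G_{r_0}$, let $Z(\rho,m)$ and $L(\rho,m)$ be the representations $Z(\rho,[0,m-1])$ and $L(\rho,[0,m-1])$ of $G_{r_0m}$, the second being essentially square integrable \cite{Ze}. We evaluate characters only on compact elements, so we ignore unramified twists. Over any local field, $\one_k$ is the trivial representation of $\GL_k$, and $\one_\lambda=\one_{\lambda_1}\times\one_{\lambda_2}\times\cdots$ for a partition $\lambda$.

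\subsection{Characters on the diagonal torus}\label{subtorus}

For regular $x\in(\fo^\times)^r\subset T$ put
$$\Phi_\pi(x)=\prod_{i<j}|x_i-x_j|\cdot\theta_\pi(x).$$
This function extends continuously to $(\fo^\times)^r$. If each $a$ occurs $r_a$ times in $x$, then the germ function $c_\pi$ is given by (\emph{cf.} \cite[\S4.1]{Z1})
\begin{equation}\label{eqgerm}
\Phi_\pi(x)=\prod_a r_a!\prod_{\{a,b\}}|a-b|^{r_ar_b}\cdot c_\pi(x).
\end{equation}
Here and below $\{a,b\}$ runs over unordered pairs of distinct elements. For representations $\pi_i$ of $G_{r_i}$, van Dijk's formula \cite{vD} reads
\begin{equation}\label{eqvd}
\Phi_{\pi_1\times\pi_2}(x)=\sum_{\#S=r_1}\Phi_{\pi_1}((x_i)_{i\in S})\,\Phi_{\pi_2}((x_i)_{i\notin S}).
\end{equation}

Near $1$, the character $\theta_\pi$ is a linear combination of the $\theta_{\one_\lambda}$. More generally, for $t\in T$, the function $g\mapsto\theta_\pi(tg)$ on the centralizer of $t$ is near $1$ a combination of characters of tensor products of $\one_\lambda$'s \cite{Ho,HC}. We call this the \emph{local expansion}. For $\pi=Z(\rho,m)$, the coefficient of $\one_{(m^{r_0})}$ is $1$, and every other $\lambda$ that occurs dominates $(m^{r_0})$, hence has $\lambda_1>m$ (\cite[II.2]{MW}, and \cite{Va} for $p=2$).

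By \eqref{eqvd} and the Gale--Ryser theorem, $\Phi_{\one_\lambda}(x)\neq0$ if and only if the partition formed by the multiplicities of $x$ is dominated by the transpose of $\lambda$. So the $\Phi_{\one_\lambda}$ are linearly independent on every neighbourhood of $1$ in $T$.

\subsection{Kazhdan--Patterson covers}\label{subKP}

Let $\#\mu_n(F)=n$, and let $\wt{G_r}$ be the $n$-fold Kazhdan--Patterson cover with twisting parameter $c$. Put $d_r=\gcd(n,2rc+r-1)$. For a genuine representation $\wt\pi$ of finite length, we normalize the Whittaker dimension by
$$\wh(\wt\pi)=d_r|d_r|^{-1/2}\cdot d_{\wt\pi}.$$
We use the following facts, none of which requires $p\nmid n$.
\begin{enumerate}
\item[(M1)] (\cite[Proposition 3.16]{Z1}) A genuine cuspidal representation $\wt\rho$ lifts to some $L(\rho,s)$, where $\rho$ is cuspidal and $s$ is the order of $\omega_\rho|_{\mu_n}$. Every genuine essentially square integrable representation has the form $L(\wt\rho,k)=L(\wt\rho,[0,k-1])_{\wt\omega}$, and lifts to $L(\rho,sk)$.
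\item[(M2)] (\cite[Corollary 4.5]{Z1}) If an essentially square integrable $\wt\pi$ lifts to $\pi$, then
$$\wh(\wt\pi)=\frac{1}{|n|^{r/2}\,r!}\sum_{x\in\mu_n^r}\Phi_\pi(x).$$
\item[(M3)] (\cite[Proposition 4.2 and the proof of Corollary 4.11]{Z1}) The function $\wh$ is additive on exact sequences and multiplicative for the Bernstein--Zelevinsky product. Put $Z(\wt\rho,k)=Z(\wt\rho,[0,k-1])_{\wt\omega}$. Up to unramified twists of the factors, in the Grothendieck group
$$Z(\wt\rho,k)=\sum_{k_1+\dots+k_l=k}(-1)^{k-l}L(\wt\rho,k_1)\wt\times\cdots\wt\times L(\wt\rho,k_l).$$
The same identity holds for $G_r$.
\end{enumerate}

\subsection{Lattice functions}

Let $E/F$ be a finite extension, $V$ an $E$-vector space and $B=\End_E(V)$. A basis $(v_i)$ and real numbers $z_i$ define a lattice function
$$y(z)=\bigoplus_i\{a\in E\mid v(a)+z_i\ge z\}\,v_i.$$
The multiset of the $z_i$ in $\RR/v(E^\times)$ is the \emph{profile} of $y$. It determines $y$ up to $B^\times$. Let $\fa_{y,u}$ be the set of $F$-endomorphisms mapping each $y(z)$ into $y(z+u)$, and let $\fb_{y,u}=B\cap\fa_{y,u}$. An index $u+$ denotes the union over all larger indices.

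The space $\gr_yV=\bigoplus_z y(z)/y(z+)$ is a graded vector space over the graded field $\gr E$. Its endomorphisms $\xi$ of degree $-u$ form the space $\fb_{y,-u}/\fb_{y,(-u)+}$. For $u>0$, the trace pairing and an additive character of $E$ of conductor $\mathfrak p_E$ identify them with the characters of $(1+\fb_{y,u})/(1+\fb_{y,u+})$. We also view $\xi$ as a graded module over $\gr E[X]$, with $\deg X=-u$. Pairs $(y,\xi)$ giving isomorphic graded modules are $B^\times$-conjugate.

We say that $y'$ is \emph{close} to $y$ if it is defined by the same basis and by numbers $z_i'$ sufficiently near the $z_i$. The values of $z_i'-z_i$ then define a flag of graded subspaces of $\gr_yV$, and every flag arises in this way. We have $\fb_{y,u+}\subset\fb_{y',u+}\subset\fb_{y',u}\subset\fb_{y,u}$. We write $\xi\to\xi'$ if the character $\xi$ restricts to the character $\xi'$ of $(1+\fb_{y',u})/(1+\fb_{y',u+})$. Equivalently, $\xi$ preserves the flag and induces $\xi'$ on its subquotients.

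\subsection{Simple characters}

By a \emph{datum} $\Theta$ we mean a field $E=F[\beta]$ together with a simple character of $\operatorname{Aut}_F(E)$ attached to $\beta$. The trivial simple character, with $E=F$, is allowed. Transfer gives, for each $(V,y)$ as above, groups $H_y=1+\fH_y\subset J_y=1+\fJ_y\subset1+\fa_{y,0+}$ (usually written $H^1$ and $J^1$) and a character $\vartheta_y$ of $H_y$. We put $\fH_{y,u}=\fH_y\cap\fa_{y,u}$ and $H_{y,u}=1+\fH_{y,u}$, and likewise for $\fJ$. Let $\kappa(\Theta)\in(0,\infty]$ be the critical exponent $-k_0(\beta)$, normalized by $v$. It is infinite exactly when $E=F$.

We list the facts we need. The references treat lattice sequences, that is, rational $y$ and $u$. This is no loss, since any finitely many of the lattices below are determined by linear inequalities with rational coefficients.

\smallskip
\noindent(S1) (\cite[\S3.1]{BK}, \cite[\S2]{SS1}) The lattices $\fH_{y,u}$ are $\fb_{y,0}$-bimodules. If $E=F$, then $\fH_y=\fJ_y=\fa_{y,0+}$. Otherwise put $\kappa=\kappa(\Theta)$. The next term of a defining sequence of $\beta$ gives a datum $\Theta^\flat$, with field $E^\flat\subset\End_F(E)$ and with $\kappa(\Theta^\flat)>\kappa$. A basis defining $y$ makes $V$ an $E^\flat$-space and $y$ a lattice function over $E^\flat$. We have $\fJ_y=\fb_{y,0+}+\fJ^\flat_{y,\kappa/2}$ and
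$$\fH_{y,u}=\fb_{y,u}+\fH^\flat_{y,(\kappa/2)+}\quad(0<u\le\kappa/2),\qquad \fH_{y,u}=\fH^\flat_{y,u}\quad(u>\kappa/2).$$

\smallskip
\noindent(S2) (\cite[\S\S3.4, 3.6]{BK}, \cite[\S2]{SS1}) The family $(H_y,\vartheta_y)$ is $B^\times$-equivariant and is unchanged when $y$ is translated by a constant. Any two of the $\vartheta_y$ agree where both are defined. If $y=\bigoplus y_i$ over $E$, then $H_{y,u}$ has the corresponding Iwahori decomposition, and $\vartheta_y$ is trivial on the unipotent parts and equals $\bigotimes\vartheta_{y_i}$ on the Levi part. We have $[J_y,J_y]\subset H_y$, and $\vartheta_y([\cdot,\cdot])$ is a non-degenerate pairing on $J_y/H_y$.

\smallskip
\noindent(S3) (\cite[(1.4.10), \S3.3]{BK}, \cite[\S9]{SkS}, \cite[\S5.2]{Sk}) For $0<u<\kappa(\Theta)$, let $\cX_{y,u}$ be the set of characters of $H_{y,u}$ that agree with $\vartheta_y$ on $H_{y,u+}$. For $\chi\in\cX_{y,u}$, let $\xi_\chi$ be the restriction of $\chi\vartheta_y^{-1}$ to $1+\fb_{y,u}$. There is a compact group $S_{y,u}$ normalizing $H_{y,u}$ and $\vartheta_y|_{H_{y,u+}}$, whose orbits on $\cX_{y,u}$ are the fibres of $\chi\mapsto\xi_\chi$. For any $y_1,y_2$, the elements intertwining $\vartheta_{y_1}|_{H_{y_1,u+}}$ with $\vartheta_{y_2}|_{H_{y_2,u+}}$ form the set $S_{y_2,u}B^\times S_{y_1,u}$.

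(This is the group $1+\mathfrak m$ of the references. It acts on $\cX_{y,u}$ by multiplication by the characters $\psi_{g^{-1}\beta g-\beta}$, and the description of the orbits is the exact sequence for the tame corestriction.)

\smallskip
\noindent(S4) (\cite[(2.2.8), (2.4.1), \S3.2]{BK}) Let $\kappa=\kappa(\Theta)<\infty$. The character of $\Theta^\flat$ can be, and is, chosen so that $\vartheta_y|_{H_{y,\kappa}}\in\cX^\flat_{y,\kappa}$ for all $y$. The associated $\xi$ is killed by a homogeneous prime $\phi\in\gr E^\flat[X]$ that is independent of $(V,y)$. The graded field $\gr E^\flat[X]/(\phi)$ has the same value group and residue cardinality as $E$, and $[E:F]>[E^\flat:F]$. Since modules over a graded field are free, every pair $(y,\xi)$ over $E^\flat$ with $\phi(\xi)=0$ is conjugate to one arising in this way.

\smallskip
\noindent(S5) (\cite[Chapters 5--8]{BK}, \cite[\S\S5--6]{SZ}, \cite[\S5]{SS2}) A cuspidal representation $\rho$ of $G_{r_0}$ has a datum $\Theta$, with $r_0=f_0[E:F]$ for an integer $f_0$. Every datum occurs with $f_0=1$. Every irreducible subquotient of a product of unramified twists of $\rho$ contains some $\vartheta_y$.

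Fix $m$. There are representations $\varkappa_y$ of $\fb_{y,0}^\times J_y$, with $\dim\varkappa_y\cdot\vol(H_y)/\vol(\fb_{y,0+})$ independent of $y$, and a cuspidal representation $\bar\rho$ of $\GL_{f_0}$ over the residue field of $E$, with the following property. If $\pi=Z(\rho,m_1)\times\dots\times Z(\rho,m_j)$ with $\sum m_i=m$, then the $\vartheta_y$-isotypic space of $\pi$ is $\varkappa_y\otimes\bar\pi_y$. Here $\bar\pi_y$ is the Harish-Chandra restriction of $Z(\bar\rho,m_1)\times\dots\times Z(\bar\rho,m_j)$ to $\fb_{y,0}^\times/(1+\fb_{y,0+})$, and $Z(\bar\rho,m)$ is the constituent of $\bar\rho^{\times m}$ given by the trivial character of the Hecke algebra.

\smallskip
We also recall from \cite[Chapter IV]{Mac} that $Z(\bar\rho,m)$ restricts to $\bigotimes Z(\bar\rho,m_i)$ if the blocks have sizes $f_0m_i$, and to zero if some size is not divisible by $f_0$. Over $\mathbb F_Q$ we have
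\begin{equation}\label{eqgreen}
\dim Z(\bar\rho,m)=\prod_{i=1}^{f_0m}(Q^i-1)\Big/\prod_{i=1}^m(Q^{f_0i}-1).
\end{equation}

\begin{definition}\label{defparent}
Let $\rho$ be a cuspidal representation of $G_{r_0}$ with datum $\Theta$. If $r_0=1$, its \emph{jump} is $\kappa=\infty$. If $r_0>1$, we define the jump $\kappa$ and a datum $\Theta_\tau$ by
$$(\kappa,\Theta_\tau)=(0,\Theta)\quad\text{if }f_0>1,\qquad(\kappa,\Theta_\tau)=(\kappa(\Theta),\Theta^\flat)\quad\text{if }f_0=1.$$
Let $K$ be the field of $\Theta_\tau$. A \emph{parent} of $\rho$ is any cuspidal representation $\tau$ of $G_{[K:F]}$ with datum $\Theta_\tau$. We put $N=r_0/[K:F]>1$ and $\sigma=e(K/F)\kappa$, and we let $Q$ be the residue cardinality of $K$.
\end{definition}

Let $e$ be the denominator of $\sigma$, and write $N=ef$. If $\kappa=0$, then $e=1$ and $f=f_0$. If $\kappa>0$, then by (S4) the integers $e$ and $f$ are the ratios of the ramification indices and of the residue degrees of $E$ and $K$.

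\section{Class functions and simple characters}

\subsection{Definition}

Fix a datum $\Theta_0$. Put $\Theta_{i+1}=\Theta_i^\flat$ and $\kappa_i=\kappa(\Theta_i)$, so that $\kappa_0<\kappa_1<\dots<\kappa_l=\infty$. \emph{At level $u\geq 0$, the symbols $E,\fb,H,\vartheta,\cX$ refer to $\Theta_i$, for the least $i$ with $u<\kappa_i$.} If $u=\kappa_{i-1}$, let $\phi$ be the prime of (S4). At every other level $u>0$, let $\phi=X$. We call $\xi$ \emph{primary} if it is killed by a power of $\phi$.

We work on a Levi subgroup $M=\prod_a\operatorname{Aut}_F(V_a)$, and take all objects ($E$-structures, lattice functions, flags, partitions, Haar measures) block by block. If $[E:F]$ does not divide every $\dim V_a$, then there is no $y$, and statements about all $y$ are empty.

Fix $u_0\ge0$. Let $M[u_0]$ be the set of elements of $M$ whose eigenvalues $\alpha$ all satisfy $v(\alpha-1)>u_0$. A \emph{class function} on $M[u_0]$ is a locally integrable, conjugation invariant function $D$ that is locally constant on the regular set. For $u\ge u_0$, respectively for $u>u_0$ and $\chi\in\cX_{y,u}$, we put
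$$I_D(y,u+)=\frac1{\vol(\fb_{y,u+})}\int_{H_{y,u+}}D\,\vartheta_y^{-1},\qquad I_D(y,u,\xi_\chi)=\frac1{\vol(\fb_{y,u})}\int_{H_{y,u}}D\,\chi^{-1}.$$
By (S3), the second integral depends only on the isomorphism class of $(y,\xi_\chi)$. We write $I_\pi$ for $I_{\theta_\pi}$. For a true representation it is a positive multiple of a multiplicity.

\begin{lemma}\label{lemrel}
For $u>u_0$ we have $I_D(y,u+)=\sum_\xi I_D(y,u,\xi)$, and for $y'$ close to $y$,
\begin{equation}\label{eqpert}
I_D(y',u,\xi')=\sum_{\xi\to\xi'}I_D(y,u,\xi).
\end{equation}
\end{lemma}

\begin{proof}
The first formula is Fourier inversion on $H_{y,u}/H_{y,u+}$. For the second, (S1) and induction on the defining sequence give $H_{y,u+}\subset H_{y',u+}$ and $H_{y',u}\subset J_y$. Let $\chi'\in\cX_{y',u}$ and $H^*=H_{y',u}\cap H_y$, so that $H_{y,u+}\subset H^*\subset H_{y,u}$.

For $j\in J_y$ and $h\in H_{y',u}$ we have $[j,h]\in H_{y,u+}$. Hence $j$ normalizes $H_{y',u}$ and multiplies $\chi'$ by $\vartheta_y([j,\cdot])$. By non-degeneracy, the average of the $J_y$-conjugates of $\chi'$ is $\chi'\cdot1_{H^*}$. This function is also the average of the extensions $\chi$ of $\chi'|_{H^*}$ to $H_{y,u}$. Since $H^*\cap B=1+\fb_{y',u}$, the $\xi_\chi$ are equidistributed among the $[\fb_{y,u}:\fb_{y',u}]$ elements $\xi\to\xi_{\chi'}$. Integrating against $D$ gives \eqref{eqpert}.
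\end{proof}

\begin{definition}
We call $D$ \emph{pure above $u_0$} if $\int_{H_{y,u}}D(gh)\chi(h)^{-1}dh=0$ whenever $u>u_0$, $g\in1+\fb_{y,u_0+}$, and $\chi\in\cX_{y,u}$ is such that $\xi_\chi$ is not primary. Here $\fb_{y,u_0+}$ is taken over the field used at level $u$.
\end{definition}

\begin{lemma}\label{lempure}
Let $\pi$ be an irreducible representation of $M$ containing a character $\vartheta_{y_0}$ of $\Theta_0$. Then $\xi_\chi$ is primary for every $u>0$ and every $\chi\in\cX_{y,u}$ occurring in $\pi$. In particular $\theta_\pi$ is pure above every $u_0$.
\end{lemma}

\begin{proof}
By (S4), the restriction of $\vartheta_{y_0}$ to level $u$ is some $\chi_0\in\cX_{y_0,u}$ with $\phi(\xi_{\chi_0})=0$. The characters $\chi_0$ and $\chi$ intertwine. By (S3), some $b\in B^\times$ then intertwines $\xi_{\chi_0}$ with $\xi_\chi$. By duality, the cosets $b\xi_{\chi_0}b^{-1}$ and $\xi_\chi$ have a common element in $B$. The characteristic polynomial of either graded endomorphism is the reduction of that of this element, so the two agree. Thus the characteristic polynomial of $\xi_\chi$ is a power of $\phi$.
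\end{proof}

\subsection{Homogeneity}

Fix $u>0$. The \emph{type} $\bd$ of a flag in $\gr_yV$ is the list of graded dimensions of its subquotients. Let $\mathrm{st}_\bd(\xi)$ be the number of $\xi$-stable flags of type $\bd$. Let $\mathrm{ss}_\bd(\xi)$ be the number of those whose subquotients are killed by $\phi$.

\begin{lemma}\label{lemspan}
Each of the families $(\mathrm{st}_\bd)$ and $(\mathrm{ss}_\bd)$ spans the space of conjugation invariant functions on the primary endomorphisms of $\gr_yV$.
\end{lemma}

\begin{proof}
A primary graded module is determined by the graded dimensions of the kernels of the $\phi^j$. The $j$-th step of a flag counted by $\mathrm{ss}_\bd$ lies in $\ker\phi^j$, and $\mathrm{ss}_\bd(\xi)=1$ if $\bd$ is the type of the kernel filtration of $\xi$. So the $\mathrm{ss}_\bd$ span, by triangularity.

By P.~Hall's theorem, the alternating count of strictly increasing stable flags is the M\"obius function of the lattice of graded submodules. It vanishes unless the module is semisimple, that is, killed by $\phi$. In that case it is a non-zero number depending only on the graded dimension. Applying this to each subquotient writes $\mathrm{ss}_\bd$ as a combination of the $\mathrm{st}_{\bd'}$.
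\end{proof}

A \emph{system} at level $u$ is a function $I(y,\xi)$ of the isomorphism class of $(y,\xi)$ that satisfies \eqref{eqpert} and vanishes unless $\xi$ is primary. For example, $I_D(\cdot,u,\cdot)$ is a system if $D$ is pure above some $u_0<u$.

\begin{lemma}\label{lemsystem}
\begin{enumerate}
\item A system $I$ is zero if $\sum_\xi I(y,\xi)=0$ for all $y$. It is also zero if $I(y,\xi)=0$ whenever $\phi(\xi)=0$.
\item Suppose $\phi=X$. Let $I_\lambda(y,\xi)$ be the multiplicity of $\xi$ in the representation $\one_\lambda$ of $B^\times$. Then the $I_\lambda$ form a basis of the space of systems.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y'$ run over lattice functions close to $y$, one for each flag of type $\bd$. By \eqref{eqpert}, $\sum_\xi\mathrm{st}_\bd(\xi)I(y,\xi)$ is the sum of all the $I(y',\xi')$. Likewise $\sum_\xi\mathrm{ss}_\bd(\xi)I(y,\xi)$ is the sum of those with $\phi(\xi')=0$. Now apply Lemma \ref{lemspan}.

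(2) By Mackey's formula, $I_\lambda(y,\xi)\ne0$ if and only if $\xi$ strictly lowers some flag whose subquotients have dimensions $\lambda_i$. This forces $\xi$ to be nilpotent, with Jordan type dominated by the transpose of $\lambda$, and it holds when the Jordan type equals that transpose. So the $I_\lambda$ are linearly independent systems. It remains to bound the dimension by the number of partitions.

A nilpotent graded module is a sum of Jordan chains. It is described by its Jordan type $\mu$ and the vector $z$ of degrees of generators of the chains, which is an arbitrary real vector. Suppose that $I$ vanishes on all Jordan types strictly dominating $\mu$. Apply \eqref{eqpert} to $\xi'=(\mu,z')$, with $z'$ near $z$. If $\xi\to\xi'$, then in each degree the rank of $\xi^j$ is at least its rank on the module $(\mu,z)$. So either $\xi\simeq(\mu,z)$, or $\xi$ has strictly larger Jordan type, and the first case does occur. Hence $I(\mu,z')$ is a positive multiple of $I(\mu,z)$. By connectedness, $I(\mu,\cdot)$ vanishes identically if it vanishes once. By descending induction on $\mu$, a system is therefore determined by one value for each $\mu$.
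\end{proof}

\begin{proposition}\label{prophom}
Let $D$ be pure above $u_0$.
\begin{enumerate}
\item On each non-empty interval $[\max(u_0,\kappa_{i-1}),\kappa_i)$, where $\kappa_{-1}=0$, there is a linear combination $\Pi$ of the representations $\one_\lambda$ of $B^\times$ such that
$$I_D(y,u+)=\dim\Pi^{1+\fb_{y,u+}}$$
for all $y$ and all $u$ in the interval. Any single $u$ determines $\Pi$.
\item If $I_D(\cdot,u+)=0$ for one $u\ge u_0$, then this holds for all $u\ge u_0$, and $I_D(\cdot,u,\cdot)=0$ for all $u>u_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemsystem}, for $u>0$ the functions $y\mapsto\dim\one_\lambda^{1+\fb_{y,u+}}$ are linearly independent, and so are the functions $y\mapsto\dim\one_\lambda^{1+\fb_{y,u}}$. The first statement also holds for $u=0$, because passing from $0+$ to $1+$ multiplies each function by a constant.

For $u$ in the interior of the interval, Lemma \ref{lemsystem}.(2) gives a combination $\Pi_u$ whose multiplicities are the $I_D(y,u,\xi)$. Finitely many $y$ witness the two independence statements at $u$. For these $y$, the lattices at level $u'+$ are those at level $u+$ if $u'$ is slightly larger than $u$, and those at level $u$ if $u'$ is slightly smaller. So $\Pi_u$ is locally constant in $u$, hence constant. The formula extends to the left endpoint by letting $u$ decrease to it, for each $y$. This proves (1).

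Let $u_0<\kappa_i<\infty$, and let $\Pi$ belong to the interval ending at $\kappa_i$. By (S4), and by letting $u$ increase to $\kappa_i$, the values $I_D(y,\kappa_i,\xi)$ with $\phi(\xi)=0$ are
\begin{equation}\label{eqjump}
\frac{\vol(\fb_{y,\kappa_i})}{\vol(\fb^\flat_{y,\kappa_i})}\,\dim\Pi^{1+\fb_{y,\kappa_i}},
\end{equation}
where $y$ and $\fb$ refer to $\Theta_i$. By Lemma \ref{lemsystem}.(1), $\Pi=0$ if and only if $I_D(\cdot,\kappa_i+)=0$. Together with (1) and Lemma \ref{lemsystem}.(1), this proves (2).
\end{proof}

\subsection{Descent}

Let $w\ge0$ be an integer. Let $t\in T$ have unit entries, and assume that any two distinct entries $a,b$ in the same block of $M$ satisfy $v(a-b)=w$. Let $M_t$ be the centralizer of $t$ in $M$, and let $M_t\cU$ and $M_t\bar\cU$ be opposite parabolic subgroups of $M$. A lattice function for $M_t$ gives one for $M$ by direct sum.

Let $D$ be either a character of $M$, or a class function on $M[u_0]$ with $t\in M[u_0]$ and $w>u_0$. Define $D_t(g)=D(tg)$ on $M_t[w]$.

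\begin{lemma}\label{lemdescent}
Let $y$ be a lattice function for $M_t$, let $u>w$, and let $H$ be the group $H_{y,u}$ of $M$. Let $\chi$ be a character of $H$ trivial on $H\cap\cU$ and $H\cap\bar\cU$, and let $g\in(1+\fb_{y,w+})\cap M_t$. There is a constant $C>0$, independent of $D$, such that
$$\int_HD(tgh)\chi(h)^{-1}dh=C\int_{H\cap M_t}D_t(gh)\chi(h)^{-1}dh.$$
\end{lemma}

\begin{proof}
Put $\fH=\fH_{y,u}$. We claim that $\fH^2\subset\varpi^w\fH$. This follows from (S1) by induction on the defining sequence, because $\fb_{y,u}\subset\varpi^w\fb_{y,0}$ and $\fH$ is a $\fb_{y,0}$-bimodule. So $\fX=\varpi^{-w}\fH$ is a topologically nilpotent ring and a $\fb_{y,0}$-bimodule, and $1+\fX$ normalizes $H$.

Write $tg=z+\varpi^w\delta$, with $z$ scalar on each block of $M$ and $\delta\in\fb_{y,0}$. Modulo $\fb_{y,0+}$, the element $\delta$ is scalar on the blocks of $M_t$, and within a block of $M$ these scalars differ by units. Let $\bar\fu$ and $\mathfrak q$ be the Lie algebras of $\bar\cU$ and $M_t\cU$. Then $\operatorname{ad}\delta$ is bijective on each $\fX^j\cap\bar\fu$. The map
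$$(\fX\cap\bar\fu)\times(\fX\cap\mathfrak q)\to\fX,\qquad(X,Y)\mapsto(1+X)(\delta+Y)(1+X)^{-1}-\delta$$
equals $[X,\delta]+Y$ plus terms of degree at least two. It is therefore bijective modulo every $\fX^j$, so it is a bijection preserving normalized Haar measures.

Thus each $h\in H$ is uniquely determined by an equation $tgh=\bar\nu\,tg\,h_0\nu\,\bar\nu^{-1}$, with $\bar\nu\in(1+\fX)\cap\bar\cU$, $h_0\in H\cap M_t$ and $\nu\in H\cap\cU$. Within a block of $M$, the blocks of $tgh_0$ have disjoint spectra. Hence $tgh_0\nu$ is conjugate to $tgh_0$, and $D(tgh)=D_t(gh_0)$. Moreover
$$h=\big((tg)^{-1}\bar\nu\,tgh_0\,\bar\nu^{-1}\big)\cdot\bar\nu\nu\bar\nu^{-1},$$
and the first factor lies in $H\cap h_0\bar\cU$. So $\chi(h)=\chi(h_0)\chi(\bar\nu\nu\bar\nu^{-1})$. The integral of $\chi(\bar\nu\nu\bar\nu^{-1})^{-1}$ over $\nu$ is non-negative, and it is positive for $\bar\nu$ near $1$. Integrating it over $\bar\nu$ gives $C$.
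\end{proof}

The same change of variables, applied to $|D|$ with the trivial datum, shows that $D_t$ is locally integrable. By (S2), each $\chi\in\cX_{y,u}$ for $M_t$ extends to an element of $\cX_{y,u}$ for $M$ that is trivial on the unipotent parts and has the same $\xi_\chi$. Hence $D_t$ is pure above $w$ if $D$ is a character as in Lemma \ref{lempure}, or if $D$ is pure above $u_0$. Lemma \ref{lemdescent} also applies to $H_{y,w+}$, which equals $H_{y,u}$ for $u$ slightly larger than $w$.

\begin{proposition}\label{propvanish}
Let $D$ be pure above $u_0$. If $I_D(\cdot,u_0+)=0$, then $D$ vanishes on the regular elements of $T\cap M[u_0]$. The converse holds if $D$ has a local expansion at $1$.
\end{proposition}

\begin{proof}
Let $x\in T\cap M[u_0]$ be regular in $M$, and let $w$ be the least integer greater than $u_0$. In each block, choose one entry of $x$ from each class modulo $U^{w+}$. Let $t$ be obtained from $x$ by replacing every entry with the chosen representative.

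For a lattice function $y$ for $M_t$ we have $t\in1+\fb_{y,w}$. So $\int_{H_{y,w+}}D(th)\vartheta_y(h)^{-1}dh$ is a linear combination of the $I_D(y,w,\xi)$, and these vanish by Proposition \ref{prophom}.(2). By Lemma \ref{lemdescent}, $I_{D_t}(\cdot,w+)=0$. Thus $(M_t,D_t,w,t^{-1}x)$ satisfies the same hypotheses as $(M,D,u_0,x)$.

Since $x$ is regular, after finitely many repetitions we reach $M=T$ and $x=1$. There $D$ is locally constant, and $I_D(y,u+)$ is a non-zero multiple of $D(1)$ for large $u$. So $D(1)=0$.

Conversely, if $D$ vanishes on $T$ near $1$ and has a local expansion, then $D=0$ near $1$ by \S\ref{subtorus}. So $I_D(\cdot,u+)=0$ for large $u$, and Proposition \ref{prophom}.(2) applies.
\end{proof}

\section{Calculation of the character on the diagonal torus}

\subsection{The main character formula}

Let $\rho$ be a cuspidal representation of $G_{r_0}$. For $r_0>1$, with the notation of Definition \ref{defparent}, we define polynomials
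\begin{equation}\label{eqR}
R_m(X_0,X_1,\dots)=\sum_{\mathbf j}\operatorname{sgn}(\mathbf j)\,Q^{\sum_k(\sigma j_k^2/2-j_k\{k\sigma\})}X_{m+j_1}\cdots X_{m+j_N}.
\end{equation}
Here $\{\cdot\}$ is the fractional part, and $X_i=0$ for $i<0$. The sum is over those $\mathbf j\in\ZZ^N$ with $\sum j_k=0$ for which $k\mapsto k-j_k$ is a permutation of $\ZZ/N\ZZ$, and $\operatorname{sgn}(\mathbf j)$ is the sign of that permutation. For instance, if $N=2$, then $R_1=X_1^2-2Q^\sigma X_0X_2$ for $\sigma\in\ZZ$, and $R_1=X_1^2-(1+Q)X_0X_2$ for $\sigma=1/2$.

\begin{theorem}\label{thmchar}
Let $\rho$ be a cuspidal representation of $G_{r_0}$ with $r_0>1$, jump $\kappa$ and parent $\tau$. Let $x\in(\fo^\times)^{r_0m}$.
\begin{enumerate}
\item Group the entries of $x$ into classes $x^{(1)},\dots,x^{(l)}$ modulo $U^{\kappa+}$, and let $a_i$ be an entry of $x^{(i)}$. Then $\Phi_{Z(\rho,m)}(x)=0$ unless each $x^{(i)}$ has $r_0m_i$ entries for an integer $m_i$. In that case
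$$\Phi_{Z(\rho,m)}(x)=\prod_{i<j}|a_i-a_j|^{r_0m_im_j}\prod_i\Phi_{Z(\rho,m_i)}(x^{(i)}).$$
\item If all entries of $x$ lie in $U^{\kappa+}$, then $\Phi_{Z(\rho,m)}(x)=\Phi_\Pi(x)$, where
$$\Pi=R_m\big(Z(\tau,0),Z(\tau,1),Z(\tau,2),\dots\big)$$
is formed with the Bernstein--Zelevinsky product.
\end{enumerate}
\end{theorem}

For $r_0=1$ we simply have $\Phi_{Z(\rho,m)}(x)=\prod_i\rho(x_i)\prod_{i<j}|x_i-x_j|$. The central character moves each class into $U^{\kappa+}$, and $\tau$ has smaller rank than $\rho$. So the theorem and \eqref{eqvd} determine $\Phi_{Z(\rho,m)}$ completely. By (2) and \S\ref{subtorus}, the local expansion of $Z(\rho,m)$ is obtained by substituting those of the $Z(\tau,j)$ into $R_m$.

For the proof we take $\Theta_0$ to be the datum of $\rho$. By continuity we may assume that $x$ is regular. We first record a consequence of (S5), Lemma \ref{lempure} and Proposition \ref{prophom}.(1). If $f_0=1$, there is a constant $C_m>0$ such that, for $m_1+\dots+m_j=m$ and $0\le u<\kappa_0$,
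\begin{equation}\label{eqmatch}
I_{Z(\rho,m_1)\times\dots\times Z(\rho,m_j)}(y,u+)=C_m\dim(\one_{m_1}\times\dots\times\one_{m_j})^{1+\fb_{y,u+}}.
\end{equation}
If moreover $r_0>1$ and the profile of $y$ over $E$ has multiplicities $m_o$, then
\begin{equation}\label{eqvolratio}
\vol(\fb_{y,\kappa})/\vol(\fb^\flat_{y,\kappa})=\mathrm{const}\cdot Q^{(f-ef^2)\sum_om_o^2/2}.
\end{equation}
Indeed, translation by $\kappa$ preserves both profiles, so we may replace $\kappa$ by $0$ and compute the volumes of two hereditary orders.

\subsection{Proof of Theorem \ref{thmchar}.(1)}

Write $Z_m=Z(\rho,m)$ and $Y_m=\rho\times\dots\times\rho$ ($m$ factors). Fix an integer $w$ with $0\le w\le\kappa$, and let $E_w$ be the field used at level $w$. We call a lattice function over $E_w$ \emph{divisible} if the multiplicities of its profile have the form $m_ir_0/[E_w:F]$, with integers $m_i$.

\begin{lemma}\label{lemratio}
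Both $I_{Z_m}(y,w+)$ and $I_{Y_m}(y,w+)$ vanish unless $y$ is divisible. There is a function $b$, independent of $m$, such that for divisible $y$
$$I_{Z_m}(y,w+)=\frac{\prod_ib(m_i)}{m!\,q^{r_0w\binom m2}}\,I_{Y_m}(y,w+).$$
\end{lemma}

\begin{proof}
If $w=0$, this follows from (S5), because $\bar\rho^{\times m}$ restricts to $m!/\prod m_i!$ copies of $\bigotimes\bar\rho^{\times m_i}$.

Let $w>0$, so that $f_0=1$ and $r_0=[E:F]$. Consider a lattice function over $E$ with multiplicities $m_i$. On the flag variety of $B^\times$, the group $1+\fb_{y,0+}$ has $(m!/\prod m_i!)\prod b_0(m_i)$ orbits, where $b_0(j)$ is the number of full flags in dimension $j$ over the residue field. Each of them splits into $q^{r_0w\binom m2}$ orbits of $1+\fb_{y,w+}$, and into $q^{r_0w\binom m2}\prod q_E^{-\binom{m_i}2}$ orbits of $1+\fb_{y,w}$, where $q_E$ is the residue cardinality of $E$. With \eqref{eqmatch}, this settles the case $w<\kappa$.

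Let $w=\kappa$. Since $w$ is an integer, every $\xi$ preserves the part of $\gr_yV$ belonging to each class of the profile. So primary $\xi$ exist only for divisible $y$. On each of these parts, write the constant function $1$ as a combination of the $\mathrm{ss}_\bd$ (Lemma \ref{lemspan}). By Lemma \ref{lemrel}, $I_\pi(y,w+)$ becomes a sum, over one flag in each part, of values \eqref{eqjump}. By \eqref{eqvolratio} and the orbit count above, each term is a product over the parts, up to a constant depending on $m$. We obtain
$$I_{Z_m}(y,w+)=C_m'\prod_ib_Z(m_i),\qquad I_{Y_m}(y,w+)=C_m'\,m!\,q^{r_0w\binom m2}\prod_ib_Y(m_i),$$
with $b_Z$ and $b_Y$ independent of $m$. Finally $b_Y(j)\ne0$, because $Y_j$ contains $\vartheta_y$ for every lattice function $y$ over $E$.
\end{proof}

Assume that all entries of $x$ lie in $U^w$. Choose a representative $a$ of each class $x^{(a)}$ of entries modulo $U^{w+}$, and let $r_a$ be the size of that class. Let $t$ be obtained by replacing each entry of $x$ with its representative. We will show that $\Phi_{Z_m}(x)=0$ unless $r_a=r_0m_a$ for all $a$, and that in this case
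\begin{equation}\label{eqonelevel}
\Phi_{Z_m}(x)=q^{-r_0w\sum_{\{a,a'\}}m_am_{a'}}\prod_a\Phi_{Z_{m_a}}(x^{(a)}).
\end{equation}
Statement (1) follows by applying this for $w=0,1,\dots,\lfloor\kappa\rfloor$, and moving each class into $U^{w+1}$ with the central character.

Let $\pi$ be $Z_m$ or $Y_m$, and let $(y_a)$ be a lattice function for $M_t$. Translating the $y_a$ separately does not change $I_{(\theta_\pi)_t}((y_a),w+)$, so we may assume that their profiles are disjoint. Put $y=\bigoplus y_a$. By Lemma \ref{lemdescent}, this integral is a constant, independent of $\pi$, times the trace of $t$ on the $\vartheta_y|_{H_{y,w+}}$-isotypic space of $\pi$.

That trace is the dimension of the space times a constant independent of $\pi$. For $w=0$, the element $t$ is central in $\fb_{y,0}^\times/(1+\fb_{y,0+})$, and it acts on $\bar\pi_y$ by a scalar determined by $\omega_{\bar\rho}$. For $w>0$, it acts on the $\chi$-isotypic subspace by $\vartheta_y(t)\xi_\chi(t)$. Here $\xi_\chi$ preserves each $\gr V_a$, because the profiles are disjoint, and $\xi_\chi(t)$ depends only on its traces on these spaces. Since $\xi_\chi$ is primary, those traces are determined by $\phi$.

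Consequently \emph{Lemma \ref{lemratio} remains true for $(\theta_{Z_m})_t$ and $(\theta_{Y_m})_t$}, with the $m_i$ collected from all the $y_a$.

If some $r_a$ is not divisible by $r_0$, then no $y$ is divisible, and Proposition \ref{propvanish} gives $\Phi_{Z_m}(x)=0$. In particular, $\Phi_\rho$ vanishes on $(U^w)^{r_0}$ unless all entries are congruent modulo $U^{w+}$.

Now let $r_a=r_0m_a$. The last remark and \eqref{eqvd} show that, on $T\cap M_t[w]$,
$$(\theta_{Y_m})_t=\frac{m!}{\prod m_a!}\,C_t\,\theta_{\otimes Y_{m_a}},\qquad C_t=q^{w\sum_{\{a,a'\}}r_ar_{a'}}\prod_a\omega_\rho(a)^{m_a}.$$
Both sides are pure above $w$ and have local expansions. By the converse part of Proposition \ref{propvanish}, the same relation holds between their integrals at level $w+$. We apply Lemma \ref{lemratio} to $(\theta_{Z_m})_t$ and to each $Z_{m_a}$. The factors $b(m_i)$ match, and we get
$$I_{(\theta_{Z_m})_t}(\cdot,w+)=C_t\,q^{-r_0w\sum_{\{a,a'\}}m_am_{a'}}\,I_{\otimes Z_{m_a}}(\cdot,w+).$$
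Proposition \ref{propvanish} now gives \eqref{eqonelevel}.\qed

\subsection{A combinatorial identity}

In this subsection we work with the groups $\GL_k(K)$ and rescale the valuation so that $v(K^\times)=\ZZ$. The level $\kappa$ becomes $\sigma$, and a profile is a finitely supported function $\bd=(d_z)$ on $\RR/\ZZ$. Put
$$\eta=Q^{-1},\qquad(\eta)_j=\prod_{i=1}^j(1-\eta^i),\qquad(\eta)_\bd=\prod_z(\eta)_{d_z}.$$
We call $\bd$ \emph{periodic} if $d_{z+\sigma}=d_z$ for all $z$. It is then a function $(d_o)$ of $o\in\RR/\frac1e\ZZ$. Define
$$\mathcal G(\bd)=(\eta)_\bd\prod_o\frac{\eta^{f\binom{m_o}2}}{(\eta^f)_{m_o}}\quad\text{if $\bd$ is periodic and $d_o=fm_o$ with $m_o\in\ZZ$,}$$
and $\mathcal G(\bd)=0$ otherwise. Give $\mathrm M_k(\mathfrak p_K)$ volume $1$. For a virtual representation $\Pi$ of $\GL_k(K)$ and $y$ of profile $\bd$, put
$$\cF_\Pi(\bd)=\eta^{\binom k2}\vol(\fb_{y,\sigma+})\dim\Pi^{1+\fb_{y,\sigma+}}.$$

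\begin{proposition}\label{propcomb}
On profiles of size $Nm$, the function $\cF_{R_m(\one_0,\one_1,\dots)}$ is a non-zero multiple of $\mathcal G$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\ell(z,z')=\lfloor z-z'+\sigma\rfloor-\lfloor z-z'\rfloor$, which is the number of lifts of $z'$ in $(z,z+\sigma]$. Put $\langle\bd',\bd''\rangle=\sum d'_zd''_{z'}\ell(z,z')$. The $(i,j)$ entry of $\fb_{y,\sigma+}$ has volume $\eta^{\lfloor\sigma+z_j-z_i\rfloor}$. This gives
\begin{equation}\label{eqFone}
\cF_{\one_k}(\bd)=\eta^{\langle\bd,\bd\rangle+\sum_z\binom{d_z}2}.
\end{equation}
The orbits of $\fb_{y,0}^\times$ on a Grassmannian are indexed by the decompositions $\bd=\bd'+\bd''$. Such an orbit splits into $(\eta)_\bd(\eta)_{\bd'}^{-1}(\eta)_{\bd''}^{-1}[\bar\fu\cap\fb_{y,0}:\bar\fu\cap\fb_{y,\sigma+}]$ orbits of $1+\fb_{y,\sigma+}$, where $\bar\fu$ is the opposite nilradical. Mackey's formula therefore gives
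\begin{equation}\label{eqFprod}
\cF_{\Pi'\times\Pi''}(\bd)=\sum_{\bd'+\bd''=\bd}\frac{(\eta)_\bd}{(\eta)_{\bd'}(\eta)_{\bd''}}\,\eta^{\langle\bd',\bd''\rangle}\cF_{\Pi'}(\bd')\cF_{\Pi''}(\bd'').
\end{equation}

\textbf{Step 2.} In the ring $\mathbb C[\one_1,\one_2,\dots]$, define $h_0=\delta_0=1$ and, for $k\ge1$,
$$\sum_{j=0}^k(-1)^jQ^{j\lfloor k\sigma\rfloor}\one_jh_{k-j}=0,\qquad\delta_k=\sum_{j=0}^k(-1)^jQ^{j(k\sigma-1)}\one_jh_{k-j}\quad\text{if }e\mid k.$$
We claim that $\cF_{h_k}=1$, and that $\cF_{\delta_k}(\bd)$ equals $(\eta)_\bd$ if $\bd$ is periodic and $0$ otherwise.

Fix $\bd$ of size $k\geq1$, and put $\gamma(z)=\sum_{z'}d_{z'}\ell(z,z')$. By \eqref{eqFone}, \eqref{eqFprod} and the $q$-binomial theorem, the expression $\sum_j(-X)^j\cF_{\one_jh_{k-j}}(\bd)$, with every $\cF_{h_i}$ replaced by $1$, equals
\begin{equation}\label{eqproduct}
\prod_z\prod_{i=0}^{d_z-1}\big(1-X\eta^{\gamma(z)+i}\big).
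\end{equation}
The function $\gamma$ is an integer-valued, right continuous step function on $\RR/\ZZ$ with mean $k\sigma$. Its jump at $z$ is $d_{z+\sigma}-d_z\ge-d_z$. In particular it is constant exactly when $\bd$ is periodic.

Suppose that $\gamma$ is not constant, and let $a$ be $\lfloor k\sigma\rfloor$ or $\lceil k\sigma\rceil-1$. Then $\min\gamma\le a<\max\gamma$, so at some $z$ the function drops from a value $>a$ to a value $\le a$. There $\gamma(z)\le a<\gamma(z)+d_z$, and \eqref{eqproduct} vanishes at $X=Q^a$. If $\gamma$ is constant, then \eqref{eqproduct} vanishes at $X=Q^{k\sigma}$ and equals $(\eta)_\bd$ at $X=Q^{k\sigma-1}$. The claim follows by induction on $k$.

\textbf{Step 3.} The graded elements $\Pi$ for which $\cF_\Pi$ is supported on periodic profiles span a subring. For periodic profiles of sizes $k'$ and $k''$ we have $\langle\bd',\bd''\rangle=\sigma k'k''$. So by \eqref{eqFprod} the formula
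$$\Psi(\Pi)=Q^{\sigma\binom k2}\sum_\bd\frac{\cF_\Pi(\bd)}{(\eta)_\bd}\prod_oX_o^{d_o}\qquad(\deg\Pi=k)$$
defines a homomorphism from this subring to formal power series in variables $X_o$. By Step 2, it maps $\Delta(x)=\sum_{e\mid k}\eta^{\sigma\binom k2}\delta_kx^k$ to $\prod_o(1-x^eX_o)^{-1}$.

\textbf{Step 4.} Put $a_j=(-1)^jQ^{\sigma\binom{j+1}2}\one_j$. For a multiple $L$ of $e$, let $A_L(x)$ be the matrix indexed by $\ZZ/L\ZZ$ with entries
$$A_L(x)_{k,i}=\sum_{j\ge0,\ j\equiv k-i}a_j\,\eta^{j\{k\sigma\}}x^j.$$
Let $A'(x)$ be obtained from $A_e(x)$ by replacing $x$ with $\eta x$ in row $0$. Let $\mathbf h$ be the column vector with entries $\mathbf h_i=\sum_{k\equiv i\,(e)}\eta^{\sigma\binom k2}h_kx^k$, and let $\epsilon_0$ be the basis vector of index $0$. Since $jk=\binom k2-\binom{k-j}2+\binom{j+1}2$, the definitions in Step 2 say that
$$A_e(x)\mathbf h=\epsilon_0,\qquad A'(x)\mathbf h=\Delta(x)\epsilon_0.$$
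The two matrices have the same $(0,0)$ minor, and it is a unit. So Cramer's rule for $\mathbf h_0$ gives $\det A'(x)=\Delta(x)\det A_e(x)$.

On the other hand, choose $k_0$ with $k_0\sigma\equiv1/e$ modulo $\ZZ$. Then $A'(x)_{k+k_0,i+k_0}=A_e(\eta^{1/e}x)_{k,i}$. Hence
$$\det A_e(\eta^{1/e}x)=\Delta(x)\det A_e(x).$$
This equation determines the coefficients of $\det A_e(x)$ as polynomials in the $\delta_k$, and it yields
$$\Psi(\det A_e(x))=\prod_o\prod_{i\ge0}(1-\eta^ix^eX_o).$$

The matrix $A_N(x)$ commutes with the shift by $e$. On the eigenspaces of that shift it acts as the matrices $A_e(\zeta x)$, where $\zeta$ runs over $\mu_N(\mathbb C)/\mu_e(\mathbb C)$. By Euler's identity,
$$\Psi(\det A_N(x))=\prod_o\prod_{i\ge0}(1-\eta^{fi}x^NX_o^f)=\prod_o\sum_{j\ge0}\frac{(-1)^j\eta^{f\binom j2}}{(\eta^f)_j}\,x^{Nj}X_o^{fj}.$$
Finally, expand $\det A_N(x)$, taking the term $a_{m+j_k}$ from row $k$. This shows that the coefficient of $x^{Nm}$ is a non-zero multiple of $R_m(\one_0,\one_1,\dots)$.
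\end{proof}

\subsection{Proof of Theorem \ref{thmchar}.(2)}

The datum used at level $\kappa$ is $\Theta_\tau$. In the next lemma, $y$ is a lattice function over $K$ with profile $\bd$, and $\fb^K$ denotes the lattices taken over $K$.

\begin{lemma}\label{lemG}
The function $y\mapsto\vol(\fb^K_{y,\kappa+})\,I_{Z(\rho,m)}(y,\kappa+)$ is a positive multiple of $\mathcal G(\bd)$.
\end{lemma}

\begin{proof}
For periodic $\bd$ with $d_o=fm_o$, the volume $\vol(\fb^K_{y,\kappa+})$ is a constant times $Q^{-ef^2\sum m_o^2/2}$. If $\kappa=0$, the lemma follows from this, (S5) and \eqref{eqgreen}.

Let $\kappa>0$. Primary $\xi$ exist only if $\bd$ is periodic with $d_o=fm_o$. By \eqref{eqjump}, \eqref{eqmatch} and \eqref{eqvolratio}, if $\phi(\xi)=0$, then
$$I_{Z(\rho,m)}(y,\kappa,\xi)=\nu(y):=C\,Q^{(f-ef^2)\sum m_o^2/2},$$
with $C>0$ independent of $y$.

We claim that all other $\xi$ contribute $0$. Given a primary $\xi$, choose a stable flag whose subquotients are killed by $\phi$, say of dimensions $m_{oi}$ over $\gr K[X]/(\phi)$. Let $(y',\xi')$ be the corresponding pair. The elements $\xi_1\to\xi'$ with $\phi(\xi_1)=0$ form a single orbit under the unipotent radical of the stabilizer of the flag, since semisimple modules split. The stabilizer of $\xi_1$ is the analogous radical over $\gr K[X]/(\phi)$. So the number of such $\xi_1$ is
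$$Q^{(ef^2-f)\sum_o\sum_{i<j}m_{oi}m_{oj}}=\nu(y')/\nu(y).$$
These terms already account for the left side of \eqref{eqpert}. All terms on the right are non-negative, so the claim follows.

The number of $\xi$ with $\phi(\xi)=0$ is $\prod_o\#\GL_{fm_o}(\mathbb F_Q)^e/\#\GL_{m_o}(\mathbb F_{Q^f})$. We multiply it by $\nu(y)\vol(\fb^K_{y,\kappa+})$ and use $\#\GL_j(\mathbb F_Q)=Q^{j^2}(\eta)_j$. The result is a positive multiple of $\mathcal G(\bd)$.
\end{proof}

Let $\Pi=R_m(Z(\tau,0),Z(\tau,1),\dots)$. We have $\kappa<\kappa(\Theta_\tau)$, so \eqref{eqmatch} applies to $\tau$ at level $\kappa$. By Proposition \ref{propcomb} and Lemma \ref{lemG}, there is a constant $C$ such that
$$I_{Z(\rho,m)}(\cdot,\kappa+)=C\,I_\Pi(\cdot,\kappa+).$$
At levels above $\kappa$, the data and primes attached to $\rho$ and to $\tau$ coincide. So both characters are pure above $\kappa$, and Proposition \ref{propvanish} gives $\Phi_{Z(\rho,m)}=C\,\Phi_\Pi$ on $(U^{\kappa+})^{r_0m}$.

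It remains to show that $C=1$. We compare the coefficients of $\one_{(m^{r_0})}$ in the local expansions, using \S\ref{subtorus}. For $Z(\rho,m)$ the coefficient is $1$. The term $\mathbf j=0$ of $\Pi$ is $Z(\tau,m)^{\times N}$, and it contributes $1$. Every other term has a factor $Z(\tau,j)$ with $j>m$, so its expansion involves only partitions with $\lambda_1>m$. Hence $C=1$.\qed

\section{Calculation of Whittaker dimensions}

\subsection{Zou's conjecture}

Let $\rho$ be a cuspidal representation of $G_{r_0}$.

\begin{proposition}\label{propcluster}
Let $x\in(\fo^\times)^{r_0m}$. If some entry occurs more than $r_0$ times in $x$, then $\Phi_{Z(\rho,m)}(x)=0$. If $x=\operatorname{diag}(a_1I_{r_0},\dots,a_mI_{r_0})$ with distinct $a_i$, then
$$\Phi_{Z(\rho,m)}(x)=(r_0!)^m\prod_i\omega_\rho(a_i)\prod_{i<j}|a_i-a_j|^{r_0}.$$
\end{proposition}

\begin{proof}
We use induction on $r_0$, the case $r_0=1$ being clear. By Theorem \ref{thmchar}.(1) we may assume that all entries lie in $U^{\kappa+}$. Apply Theorem \ref{thmchar}.(2) and \eqref{eqvd}, and put $d=r_0/N$. By induction, in a non-zero term each of the $N$ factors receives at most $d$ copies of any entry. This proves the first statement.

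In the second case, each factor must receive exactly $d$ copies of each $a_i$. So only $\mathbf j=0$ contributes, and there are $(r_0!/d!^N)^m$ distributions. This gives the formula with $\omega_\tau^N$ in place of $\omega_\rho$. Taking $m=1$ shows that these two characters agree on $U^{\kappa+}$.
\end{proof}

Conjecture 4.6 of \cite{Z1} asserts the following for $x\in\mu_n^{r_0m}$. If $x$ is conjugate to $\operatorname{diag}(\zeta_1I_{r_0},\dots,\zeta_mI_{r_0})$ with distinct $\zeta_i$, then $c_{Z(\rho,m)}(x)=\prod\omega_\rho(\zeta_i)$. Otherwise $c_{Z(\rho,m)}(x)=0$.

\begin{corollary}\label{corconj}
If $p\nmid n$, the conjecture is true for all $\rho$ and $m$. If $p\mid n$, it is false whenever $r_0>1$ and $2\le m\le n$.
\end{corollary}

\begin{proof}
For $x$ of the displayed shape, Proposition \ref{propcluster} and \eqref{eqgerm} give
$$c_{Z(\rho,m)}(x)=\prod_i\omega_\rho(\zeta_i)\prod_{i<j}|\zeta_i-\zeta_j|^{r_0-r_0^2}.$$
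If $p\mid n$, we can choose $\zeta_1/\zeta_2$ of order $p$, and then the second product exceeds $1$ for $r_0>1$.

If $p\nmid n$, distinct elements of $\mu_n$ are distinct modulo $U^{0+}$, so the second product is $1$. Moreover, Theorem \ref{thmchar}.(1) shows that $c_{Z(\rho,m)}(x)=0$ unless all multiplicities of $x$ are divisible by $r_0$. By Proposition \ref{propcluster}, they must then equal $r_0$.
\end{proof}

\subsection{The main dimension formula}

For a subgroup $\Gamma\subset\mu_n$, we define numbers $W_m(\rho,\Gamma)$ by induction on $r_0$. If $r_0=1$, put $\Gamma'=\{1\}$, $W_0'=W_1'=1$, and $W_j'=0$ for $j>1$. If $r_0>1$, put
$$\Gamma'=\Gamma\cap U^{\kappa+},\qquad W_j'=R_j\big(W_0(\tau,\Gamma'),W_1(\tau,\Gamma'),\dots\big).$$
In both cases, let $a$ run over representatives of $\Gamma/\Gamma'$, and set
\begin{equation}\label{eqW}
W_m(\rho,\Gamma)=\sum_{\sum_am_a=m}\ \prod_{\{a,a'\}}|a-a'|^{r_0m_am_{a'}}\prod_a\omega_\rho(a)^{m_a}W'_{m_a},
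\end{equation}
where the $m_a$ are non-negative integers.

\begin{theorem}\label{thmwhit}
Let $n$ and $p$ be arbitrary. Let $\wt\rho$ be a genuine cuspidal representation lifting to $L(\rho,s)$, where $\rho$ is a cuspidal representation of $G_{r_0}$. Put
$$b_k=(-1)^{k(s-1)}\,|n|^{-r_0sk/2}\,W_{sk}(\rho,\mu_n).$$
\begin{enumerate}
\item We have $\displaystyle\sum_{k\ge0}\wh(L(\wt\rho,k))X^k=\Big(\sum_{k=0}^{n/s}b_k(-X)^k\Big)^{-1}$.
\item We have $\wh(Z(\wt\rho,k))=b_k$ for all $k$.
\item The representation $Z(\wt\rho,k)$ is generic if and only if $k\le n/s$, and $d_{Z(\wt\rho,n/s)}=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a representation $\pi$ of $G_r$, put $w_\Gamma(\pi)=\frac1{r!}\sum_{x\in\Gamma^r}\Phi_\pi(x)$. By \eqref{eqvd}, $w_\Gamma$ is multiplicative. We claim that $w_\Gamma(Z(\rho,m))=W_m(\rho,\Gamma)$. This is clear for $r_0=1$. For $r_0>1$, Theorem \ref{thmchar}.(2) and induction give $w_{\Gamma'}(Z(\rho,j))=W_j'$. Sorting the entries of $x$ into cosets of $\Gamma'$ and applying Theorem \ref{thmchar}.(1) then gives \eqref{eqW}.

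Write $W_m=W_m(\rho,\mu_n)$. Multiplying $x$ by scalars in $\mu_n$ shows that $W_m=0$ unless $s\mid m$. By Proposition \ref{propcluster}, $W_m=0$ for $m>n$. The identity in (M3) for $G_r$ gives
$$\sum_mw_{\mu_n}(L(\rho,m))X^m=\Big(\sum_mW_m(-X)^m\Big)^{-1}.$$
Statement (1) now follows from (M1) and (M2). The identity in (M3) for $\wt{G_r}$ shows that $\sum_k\wh(Z(\wt\rho,k))(-X)^k$ is the inverse of the series in (1), which proves (2).

For $m=n$, only those $x$ in which each root of unity occurs exactly $r_0$ times contribute to $W_n$. We have
$$\prod_{\{\zeta,\zeta'\}\subset\mu_n}|\zeta-\zeta'|=|n|^{n/2},\qquad\prod_{\zeta\in\mu_n}\omega_\rho(\zeta)=(-1)^{(s-1)n/s}.$$
So Proposition \ref{propcluster} gives $b_{n/s}=1$. Here $r=r_0n$, hence $d_r=1$ and $d_{Z(\wt\rho,n/s)}=1$. For $k>n/s$ we have $b_k=0$. For $0<k<n/s$, the representation $Z(\wt\rho,n/s)$ embeds in the product of $Z(\wt\rho,k)$ with a twist of $Z(\wt\rho,n/s-k)$, by \cite[Lemma 3.15]{Z1} and Frobenius reciprocity. Thus $b_kb_{n/s-k}\ge1$, and $Z(\wt\rho,k)$ is generic.
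\end{proof}

As explained in \cite[Remark 4.10]{Z1}, the Whittaker dimension of any genuine irreducible representation is then obtained from Theorem \ref{thmwhit} and (M3), by expanding the representation in standard modules.

\subsection{Special cases}

When $\mu_n\cap U^{\kappa+}$ is trivial, the recursion stops after one step, because $W_j'=w_{\{1\}}(Z(\rho,j))$ is given by Proposition \ref{propcluster}.

\begin{corollary}
Suppose that $p\nmid n$, or that $\kappa\ge v(p)/(p-1)$. Then
$$W_m(\rho,\mu_n)=\sum_{S\subset\mu_n,\ \#S=m}\ \prod_{\zeta\in S}\omega_\rho(\zeta)\prod_{\{\zeta,\zeta'\}\subset S}|\zeta-\zeta'|^{r_0}.$$
\end{corollary}

For $p\nmid n$ this gives $b_k=\binom{n/s}k$ and $d_r\,d_{L(\wt\rho,k)}=\binom{k+n/s-1}k$, which is the formula of \cite{Z1,Z2}. For $n=p$, $s=1$ and $\kappa\ge v(p)/(p-1)$, it gives instead
$$b_k=\binom pk\,|p|^{-r_0k(p-k)/(2p-2)}.$$

For smaller jumps the parent matters. Let $n=p=2$, and let $\rho=\rho_0\otimes(\chi\circ\det)$, where $\rho_0$ is a cuspidal representation of $G_2$ of depth zero. Then $s=1$, $\kappa=0$, $N=2$, and we may take $\tau=\chi$. The numbers $W_0,W_1,W_2$ of $\chi$ are $1$, $1+\chi(-1)$ and $\chi(-1)|2|$. Since $R_1=X_1^2-2X_0X_2$, we find
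$$d_{\wt\rho}=\begin{cases}4|2|^{-1}-2&\text{if }\chi(-1)=1,\\ 2&\text{if }\chi(-1)=-1.\end{cases}$$
So for $p\mid n$, the Whittaker dimension of $L(\wt\rho,k)$ is not determined by the cover together with $s$ and $k$.

\end{document}
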